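\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{inj-thm}}
\newtheorem*{introB}{Theorem \ref{inj-strong}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\uOmega}{\underline{\Omega}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\HOM}{\mathcal{H}om}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

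\begin{document}
\title[Injectivity for Higher Du Bois Pairs]{A Short Proof of the Injectivity Theorem for Higher Du Bois Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the injectivity theorem of Ning and Nugent for higher Du Bois pairs, which contains the theorem of Kov\'acs for varieties. The Hodge theoretic input is Deligne's degeneration theorem; neither cyclic covers nor mixed Hodge modules are used. The proof also works under a weaker vanishing hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The Du Bois complex \cite{DB81} takes the place of the de Rham complex in the Hodge theory of singular varieties. Much of what is known about Du Bois singularities, including their invariance under small deformations, rests on the injectivity theorem of Kov\'acs and Schwede for its zeroth graded piece. That theorem was proved for varieties in \cite{KS16a} and for pairs in \cite{KS16b}.

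The study of higher Du Bois singularities (see \cite{MOPW23, JKSY22, SVV23}) called for a version covering the other graded pieces. Musta\c{t}\u{a} and Popa \cite{MP25} found one for local complete intersections. Popa, Shen and Vo \cite{PSV24} treated isolated singularities and conjectured the general statement, which Kov\'acs \cite{Kov25} proved. Ning and Nugent then extended it to pairs \cite[Theorem 6.1]{NN25}. Our aim is to prove their theorem by a direct argument. Below, $\bbD_X$ is the Grothendieck duality functor.

\begin{introA}[Ning--Nugent]
If a reduced pair $(X,\Sigma)$ is pre-$(m-1)$-Du Bois (see Definition \ref{def-pair}), then
\[
h^i\bigl(\bbD_X(\uOmega^p_{X,\Sigma})\bigr)\longrightarrow h^i\bigl(\bbD_X(h^0(\uOmega^p_{X,\Sigma}))\bigr)
\]
is injective for every $i$ and every $p\le m$.
\end{introA}

Two methods are available in the literature for arbitrary singularities. The method of \cite{Kov25}, followed in \cite{NN25} and \cite{Nin26}, uses cyclic covers, logarithmic Du Bois complexes with connections, a Bertini theorem for pre-$m$-Du Bois singularities, auxiliary cones, and a reduction of the support of the kernel by hyperplane sections. More recently, Chen, Dirks and Olano \cite[Theorem C]{CDO26} reproved the case $\Sigma=\emptyset$, along with several results that we do not address. They extend Saito's duality for filtered differential complexes and use the strictness of duality for mixed Hodge modules.

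The present proof needs none of these tools. It is easiest to see for $m=0$. If $X$ is projective and $H$ is a general hypersurface, Deligne's theorem says that
\[
H^k_c\bigl(X\setminus(\Sigma\cup H),\bbC\bigr)\longrightarrow \bbH^k\bigl(X,\uOmega^0_{X,\Sigma}(-H)\bigr)
\]
is onto. The source is the cohomology of a sheaf, so the map factors through the cohomology of $h^0(\uOmega^0_{X,\Sigma})(-H)$. Serre duality and Serre vanishing finish the argument. Thus adding $H$ to the boundary supplies the negative twist that is usually obtained from a cyclic cover.

For $m>0$ the obstacle is that the de Rham differential is not $\scrO$-linear. We remove it by taking jets. A form that vanishes to order $r+1$ along $H$ has an $r$-jet divisible by the equation of $H$, and this lets us run the argument above with a single $\scrO$-linear complex that does not depend on $H$. No assumption on the singularities is made until the last step, which is local. In particular, any projective closure of an affine pair will do. That last step uses only part of the pre-$(m-1)$-Du Bois condition, so we obtain the following.

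\begin{introB}
Let $(X,\Sigma)$ be a reduced pair and $m\ge0$. Suppose that $h^q(\uOmega^p_{X,\Sigma})=0$ whenever $p<m$ and $p+q\ge m$. Then
\[
h^i\bigl(\bbD_X(\uOmega^m_{X,\Sigma})\bigr)\longrightarrow h^i\bigl(\bbD_X(h^0(\uOmega^m_{X,\Sigma}))\bigr)
\]
is injective for every $i$.
\end{introB}

Several ingredients are borrowed. The passage from global cohomology to cohomology sheaves (Lemma \ref{lem-serre}) is the one in \cite{KS16a}, and degeneration is applied to truncated de Rham complexes as in \cite{Kov25}. Compactly supported cohomology is a familiar source of vanishing and injectivity theorems; see \cite{Kov11, Fuj13}. The jet complex is a truncation of Grothendieck's linearization of the de Rham complex \cite[\S6]{Gro68}. Its role here is dual to that of the induced $\mathscr{D}$-modules in \cite{CDO26}. Lemma \ref{lem-poincare} is a form of the filtered Poincar\'e lemma \cite[\S6]{BO78}; compare also Deligne's treatment of the pole order filtration \cite[\S3.1]{Del71}. What we add is the factorization in Lemma \ref{lem-factor} and its use in Proposition \ref{prop-key}.

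\section{Preliminaries}

\begin{definition}\label{def-pair}
A \emph{reduced pair} $(X,\Sigma)$ consists of a reduced $\bbC$-scheme $X$ of finite type together with a closed subset $\Sigma$, given its reduced structure. Its Du Bois complex is the filtered complex $\Cone(\uOmega^\bullet_X\to\uOmega^\bullet_\Sigma)[-1]$. The shifted graded pieces
\[
\uOmega^p_{X,\Sigma}=\Cone(\uOmega^p_X\to\uOmega^p_\Sigma)[-1]\in D^b_{\rm coh}(X)
\]
vanish for $p<0$, have no cohomology in negative degrees, and commute with restriction to open sets. The pair is \emph{pre-$m$-Du Bois} if $h^q(\uOmega^p_{X,\Sigma})=0$ for all $q>0$ and $p\le m$.
\end{definition}

We put $\bbD_X=R\HOM_X(-,\omega_X^\bullet)[-\dim X]$. For a complex $K$, we write $\tau_{>m}K$ for the canonical truncation, and $K^{\le m}$ for the quotient complex obtained by deleting the terms of degree greater than $m$.

\begin{notation}\label{not-proj}
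Until the end of Section \ref{sec-hyp}, $(X,\Sigma)$ is a reduced pair with $X$ closed in $\bbP=\bbP^N$. We work in the analytic topology and regard complexes on $X$ as complexes on $\bbP$. By GAGA, this makes no difference for coherent sheaves, their proper direct images, or their duals.

Fix a cubical hyperresolution of the morphism $\Sigma\to X$ \cite[Expos\'e I]{GNPP88}, \cite[\S5.2]{PS08}. It yields semi-simplicial resolutions $X_\bullet\to X$ and $\Sigma_\bullet\to\Sigma$ and a compatible morphism $\Sigma_\bullet\to X_\bullet$. There are finitely many nonempty $X_a$ and $\Sigma_a$, all smooth and proper. We call them the \emph{pieces}, and write $f\colon Z\to\bbP$ for any one of them.

A \emph{family} $F$ consists of a bounded complex $F_Z$ of sheaves of $\bbC$-vector spaces on each piece $Z$, with functorial pullback maps along the morphisms between the pieces. Set
\[
\bfR F=\Cone\bigl(Rf_*F_{X_\bullet}\to Rf_*F_{\Sigma_\bullet}\bigr)[-1],
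\]
where the direct images are the total complexes formed from Godement resolutions. The following properties are standard.
\begin{enumerate}
\item[(R1)] The functor $\bfR$ preserves quasi-isomorphisms and turns short exact sequences into exact triangles.
\item[(R2)] If $F$ is a family of complexes of $f^{-1}\scrO_\bbP$-modules, then $\bfR F$ is a complex of $\scrO_\bbP$-modules. For a vector bundle $E$ on $\bbP$, the projection formula $\bfR(F\otimes f^{-1}E)\simeq \bfR F\otimes E$ holds, naturally in $F$.
\item[(R3)] By the definition of the Du Bois complex, $\bfR\Omega^p\simeq\uOmega^p_{X,\Sigma}$. By cohomological descent, $\bfR\bbC$ is quasi-isomorphic to the sheaf $\ker(\bbC_X\to\bbC_\Sigma)$.
\end{enumerate}
\end{notation}

We need two further classical facts.

\begin{theorem}[{Deligne \cite[8.1.9]{Del74}}]\label{thm-deligne}
The spectral sequence of the Hodge filtration $F$ of a mixed Hodge complex $K$ degenerates at $E_1$. Equivalently, $H^k(K_\bbC)\to H^k(K_\bbC/F^{m+1}K_\bbC)$ is surjective for all $k$ and $m$.
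\end{theorem}

\begin{lemma}\label{lem-serre}
Let $\phi\colon K\to L$ be a morphism in $D^b_{\rm coh}(\bbP)$. Suppose that $\bbH^k(\bbP,K(-d))\to\bbH^k(\bbP,L(-d))$ is zero for all $k$ and all $d\gg0$. Then $h^i(\bbD_\bbP L)\to h^i(\bbD_\bbP K)$ is zero for all $i$.
\end{lemma}

\begin{proof}
Take $d\gg0$. By Serre duality, $\bbH^i(\bbP,(\bbD_\bbP L)(d))\to\bbH^i(\bbP,(\bbD_\bbP K)(d))$ is zero. By Serre vanishing for the finitely many cohomology sheaves of the two complexes, this is the map
\[
H^0\bigl(\bbP,h^i(\bbD_\bbP L)(d)\bigr)\to H^0\bigl(\bbP,h^i(\bbD_\bbP K)(d)\bigr).
\]
The lemma follows because $h^i(\bbD_\bbP L)(d)$ is globally generated.
\end{proof}

\section{Jet Complex of a Pair}

Fix $m\ge0$. For a piece $f\colon Z\to\bbP$, let $I\subseteq\scrO_{Z\times\bbP}$ be the ideal of the graph of $f$. The differential of the relative de Rham complex $\Omega^\bullet_{Z\times\bbP/\bbP}$ is linear over functions on $\bbP$, and it lowers the order of vanishing along the graph by at most one.

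\begin{definition}\label{def-jet}
Let $J_Z$ be the quotient complex of $\Omega^\bullet_{Z\times\bbP/\bbP}$ with terms
\[
J^p_Z=\Omega^p_{Z\times\bbP/\bbP}\big/I^{m+1-p}\,\Omega^p_{Z\times\bbP/\bbP}\qquad(0\le p\le m),
\]
and $J^p_Z=0$ for $p>m$. It is supported on the graph, so we view it as a complex of $f^{-1}\scrO_\bbP$-modules on $Z$. These complexes form a family $J$. The \emph{jet complex} of $(X,\Sigma)$ is $\uJ=\bfR J$.
\end{definition}

The last term of $J_Z$ is $J^m_Z=\Omega^m_Z$. Its inclusion induces an $\scrO_\bbP$-linear morphism
\[
\iota\colon\uOmega^m_{X,\Sigma}[-m]\longrightarrow\uJ.
\]

\begin{lemma}\label{lem-cone}
The cone of $\iota$ is a finite iterated extension of the complexes
\[
\uOmega^p_{X,\Sigma}\otimes\Sym^k\Omega^1_\bbP\,[-p],\qquad 0\le p<m,\quad 0\le k\le m-p.
\]
In particular, $\uJ\in D^b_{\rm coh}(\bbP)$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_N$ be local coordinates on $\bbP$. The functions $y_j-f^*y_j$ generate $I$ and are part of a coordinate system on $Z\times\bbP$. Hence $dy\mapsto y-f^*y$ induces isomorphisms $f^*\Sym^k\Omega^1_\bbP\cong I^k/I^{k+1}$, compatible with pullback between pieces. Filter $J_Z/\Omega^m_Z[-m]$ first by the degree of forms and then, in each degree, by the powers of $I$. The successive quotients are $\Omega^p_Z\otimes f^*\Sym^k\Omega^1_\bbP[-p]$, with $p$ and $k$ in the stated range. Now apply (R1)--(R3).
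\end{proof}

\section{Hypersurface Sections}\label{sec-hyp}

This section proves the following statement, which holds for every projective pair.

\begin{proposition}\label{prop-key}
Let $\phi$ be the composition
\[
\uOmega^m_{X,\Sigma}[-m]\xrightarrow{\ \iota\ }\uJ\longrightarrow\tau_{>m}\uJ.
\]
Then $\bbD_\bbP(\phi)$ induces the zero map on all cohomology sheaves.
\end{proposition}

\begin{notation}\label{not-H}
Let $H\subset\bbP$ be a general hypersurface of degree $d\ge1$. By Bertini's theorem, $H_Z=f^*H$ is a smooth, possibly empty, divisor on every piece $Z$. We write $s$ for a local equation of $H$ and $t=f^*s$ for the resulting equation of $H_Z$. Define families $A$ and $B$ by
\begin{align*}
A_Z&=\bigl[\scrO_Z(-(m+1)H_Z)\to\Omega^1_Z(-mH_Z)\to\cdots\to\Omega^m_Z(-H_Z)\bigr],\\
B_Z&=\ker\bigl(\Omega^\bullet_Z\to\Omega^\bullet_{H_Z}\bigr).
\end{align*}
Both start in degree $0$ and carry the de Rham differential. Locally $A^p_Z=t^{m+1-p}\Omega^p_Z$ for $0\le p\le m$, so $A_Z$ is a subcomplex of $B_Z^{\le m}$.
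\end{notation}

\begin{lemma}\label{lem-hodge}
The complex $\bfR B$ has cohomology sheaves only in degree $0$, and the map $\bbH^k(\bbP,\bfR B)\to\bbH^k(\bbP,\bfR(B^{\le m}))$ is surjective for all $k$.
\end{lemma}

\begin{proof}
By the Poincar\'e lemma on $Z$ and on $H_Z$, the complex $B_Z$ resolves the extension by zero of $\bbC_{Z\setminus H_Z}$. So $\bfR B$ is acyclic at the points of $H$ by proper base change, and it is quasi-isomorphic to $\bfR\bbC$ away from $H$. The first claim follows from (R3).

The second claim is Hodge theory for $H^*_c(X\setminus(\Sigma\cup H))$. Indeed, each map $\Omega^p_Z\to\Omega^p_{H_Z}$ is surjective. Therefore $R\Gamma(\bbP,\bfR B)$, filtered by the degree of forms, is filtered quasi-isomorphic to a total complex whose $a$-th column is the de Rham complex $R\Gamma(Y_a,\Omega^\bullet_{Y_a})$ of the smooth proper variety
\[
Y_a=X_a\sqcup\Sigma_{a-1}\sqcup H_{X_{a-1}}\sqcup H_{\Sigma_{a-2}}.
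\]
The maps between columns are signed sums of pullbacks. With the rational structure given by constant sheaves and the weight filtration given by the columns, this is a mixed Hodge complex; cf.\ \cite[\S8.1]{Del74}. Apply Theorem \ref{thm-deligne}.
\end{proof}

\begin{lemma}\label{lem-poincare}
The inclusion $A_Z\to B_Z^{\le m}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The two complexes agree away from $H_Z$. At a point of $H_Z$, choose coordinates $t,z_1,\dots,z_r$. A germ of $B^p_Z/A^p_Z$, for $p\le m$, has a unique expression
\[
\sum_{k=1}^{m-p}t^k\alpha_k+\sum_{k=1}^{m+1-p}t^{k-1}dt\wedge\beta_k,
\]
where the $\alpha_k$ are $p$-forms and the $\beta_k$ are $(p-1)$-forms in the variables $z$ alone. Collecting the terms with the same $k$ gives, on stalks at this point, an isomorphism of complexes
\[
B_Z^{\le m}/A_Z\cong\bigoplus_{k=1}^m\bigl[\bbC\,t^k\xrightarrow{\ d\ }\bbC\,t^{k-1}dt\bigr]\otimes_\bbC\Omega^{\le m-k}_{H_Z}.
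\]
Every summand is acyclic, since $d(t^k)=kt^{k-1}dt$ and $k\ne0$.
\end{proof}

Write $J_Z(-H)=J_Z\otimes_{f^{-1}\scrO_\bbP}f^{-1}\scrO_\bbP(-H)$. This is a complex because the differential of $J_Z$ is $f^{-1}\scrO_\bbP$-linear.

\begin{lemma}\label{lem-factor}
The inclusion of the last term of $J_Z(-H)$ factors through $\bbC$-linear morphisms of families
\[
\Omega^m_Z(-H_Z)[-m]\longrightarrow A_Z\longrightarrow J_Z(-H).
\]
\end{lemma}

\begin{proof}
The first arrow is the inclusion of the last term of $A_Z$. To construct the second, note that the quotients $I^kJ^p_Z/I^{k+1}J^p_Z$ are locally free $\scrO_Z$-modules, on which $s$ acts as the nonzerodivisor $t$. So $s$ acts injectively on $J_Z$, and we may identify $J_Z(-H)$ with the subcomplex $sJ_Z$.

Pullback of forms along $\pr_1\colon Z\times\bbP\to Z$ defines a morphism of complexes $\Omega_Z^{\le m}\to J_Z$. It is compatible with the maps between pieces and is the identity in degree $m$. On $Z\times\bbP$ we have $t-s\in I$, and therefore
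\[
t^{m+1-p}\in(s)+I^{m+1-p}.
\]
Hence $\pr_1^*$ sends $A^p_Z=t^{m+1-p}\Omega^p_Z$ into $sJ^p_Z$. This is the second arrow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $d\ge1$ and choose $H$ as in Notation \ref{not-H}. In the derived category of sheaves of $\bbC$-vector spaces on $\bbP$, consider
\[
\begin{tikzcd}
& \bfR B \ar[d,"\gamma"] & & \\
\uOmega^m_{X,\Sigma}(-H)[-m] \ar[r] & \bfR A \ar[r] & \uJ(-H) \ar[r] & (\tau_{>m}\uJ)(-H).
\end{tikzcd}
\]
The row comes from Lemma \ref{lem-factor} and (R2), and its composition is $\phi\otimes\scrO_\bbP(-H)$. The morphism $\gamma$ is $\bfR B\to\bfR(B^{\le m})\simeq\bfR A$, where we use Lemma \ref{lem-poincare}.

By Lemma \ref{lem-hodge}, $\bfR B$ is concentrated in degree $0$, whereas $(\tau_{>m}\uJ)(-H)$ is concentrated in positive degrees. So every morphism from the former to the latter is zero. By the same lemma, $\gamma$ is surjective on hypercohomology. It follows that $\bfR A\to(\tau_{>m}\uJ)(-H)$ is zero on hypercohomology, and hence so is $\phi\otimes\scrO_\bbP(-d)$.

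The morphism $\phi$ lies in $D^b_{\rm coh}(\bbP)$ by Lemma \ref{lem-cone}, and it does not depend on $d$ or $H$. Lemma \ref{lem-serre} now gives the result.
\end{proof}

\section{Injectivity Theorem and Applications}

We return to arbitrary reduced pairs.

\begin{theorem}\label{inj-strong}
Let $(X,\Sigma)$ be a reduced pair and $m\ge0$. Suppose that $h^q(\uOmega^p_{X,\Sigma})=0$ whenever $p<m$ and $p+q\ge m$. Then
\[
h^i\bigl(\bbD_X(\uOmega^m_{X,\Sigma})\bigr)\longrightarrow h^i\bigl(\bbD_X(h^0(\uOmega^m_{X,\Sigma}))\bigr)
\]
is injective for every $i$.
\end{theorem}

\begin{proof}
The statement is local, so we may assume that $X$ is closed in $U=\mathbb{A}^N\subset\bbP$. By duality for the closed embedding $X\subseteq U$, we may replace $\bbD_X$ with $\bbD_U$; this only shifts $i$. Injectivity of a map of coherent sheaves can be checked after analytification. Let $\uJ$, $\iota$ and $\phi$ be the objects attached to the pair of closures $(\overline X,\overline\Sigma)$ in $\bbP$.

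By Lemma \ref{lem-cone} and the hypothesis, $\Cone(\iota)|_U$ has no cohomology in degrees $\ge m$. So $\iota|_U$ is an isomorphism on $h^k$ for every $k>m$, that is, it induces an isomorphism
\[
(\tau_{>0}\uOmega^m_{X,\Sigma})[-m]\xrightarrow{\ \sim\ }(\tau_{>m}\uJ)|_U.
\]
This identifies $\phi|_U$, up to shift, with the second arrow of the triangle
\[
h^0(\uOmega^m_{X,\Sigma})\longrightarrow\uOmega^m_{X,\Sigma}\longrightarrow\tau_{>0}\uOmega^m_{X,\Sigma}\xrightarrow{+1}.
\]
Dualizing the triangle gives exact sequences
\[
h^i\bigl(\bbD_U(\tau_{>0}\uOmega^m_{X,\Sigma})\bigr)\longrightarrow
h^i\bigl(\bbD_U(\uOmega^m_{X,\Sigma})\bigr)\longrightarrow
h^i\bigl(\bbD_U(h^0(\uOmega^m_{X,\Sigma}))\bigr).
\]
The first map is zero by Proposition \ref{prop-key}, so the second is injective.
\end{proof}

\begin{theorem}[Ning--Nugent]\label{inj-thm}
If a reduced pair $(X,\Sigma)$ is pre-$(m-1)$-Du Bois, then
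\[
h^i\bigl(\bbD_X(\uOmega^p_{X,\Sigma})\bigr)\longrightarrow h^i\bigl(\bbD_X(h^0(\uOmega^p_{X,\Sigma}))\bigr)
\]
is injective for every $i$ and every $p\le m$.
\end{theorem}

\begin{proof}
Let $0\le p\le m$. If $p'<p$ and $p'+q\ge p$, then $p'\le m-1$ and $q>0$, so $h^q(\uOmega^{p'}_{X,\Sigma})=0$. Thus Theorem \ref{inj-strong} applies with $p$ in place of $m$.
\end{proof}

The usual consequences, drawn in \cite{Kov25} and \cite{NN25} from the pre-$(m-1)$-Du Bois condition, follow under the weaker hypothesis by the same arguments.

\begin{corollary}\label{cor-app}
Assume the hypothesis of Theorem \ref{inj-strong}.
\begin{enumerate}
\item The map $H^k_x(h^0(\uOmega^m_{X,\Sigma}))\to\bbH^k_x(\uOmega^m_{X,\Sigma})$ on local cohomology over $\scrO_{X,x}$ is surjective for every point $x\in X$ and every $k$.
\item If $h^0(\uOmega^m_{X,\Sigma})\to\uOmega^m_{X,\Sigma}$ has a left inverse, then it is a quasi-isomorphism.
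\end{enumerate}
\end{corollary}

\begin{proof}
By local duality, the maps in (1) are the Matlis duals of the stalks at $x$ of the injections in Theorem \ref{inj-strong}. In (2), the left inverse makes those injections surjective as well. The dual morphism is then a quasi-isomorphism, and the claim follows by biduality.
\end{proof}

Induction on $m$ in Corollary \ref{cor-app}(2) recovers the splitting criterion \cite[Theorem 6.2]{NN25}.

\end{document}
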